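\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbV}{\mathbb V}
\newcommand{\bbG}{\mathbb G}
\newcommand{\I}{\mathbf I}
\newcommand{\tO}{\widetilde O}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\calc}{\mathcal C}

\begin{document}
\title{Confidence bounds of arbitrary order for the Hurst index and the volatility of a fractional stochastic differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\;
One coordinate of a stochastic differential equation driven by a fractional Brownian motion is observed at $n$ equidistant times in a fixed interval. The coefficients and the Hurst index $H\in(1/4,1)$ are unknown. For every $K$, we construct confidence bounds for $H$ and for the integrated volatility with coverage error $O(n^{-K})$, uniformly over bounded classes of models. They use an auxiliary normal variable of vanishing weight. The intervals shrink at the optimal rates, and their length is arbitrarily close to that of the usual first-order intervals. This is possible although the coefficients of the asymptotic expansion cannot in general be estimated consistently. The main tool is a decoupling estimate for iterated integrals, derived from a quasi-compact operator that depends analytically on $H$.

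\section{Introduction}
One of the main purposes of an asymptotic expansion is accurate inference. In the classical theory, the coefficients of the expansion are estimated and the expansion is inverted to give confidence bounds of higher order. For high frequency data on a fixed time interval the limit is mixed normal, and the expansions themselves are more recent. Yoshida \cite{Yos} treated martingales, Podolskij and Yoshida \cite{PY} treated power variations of diffusions, and Nualart and Yoshida \cite{NY} treated Skorohod integrals. For a scalar equation driven by a fractional Brownian motion (fBm), Yamagishi and Yoshida \cite{YY} found the first correction to the law of the quadratic variation when $1/2<H<3/4$. Yamagishi \cite{Yam} found it for an estimator of $H$ when $H>1/2$.

We study the inference problem behind these results, for the equation
\begin{equation}\label{sde}
dY_t=\sigma_0(Y_t)\,dt+\sum_{i=1}^d\sigma_i(Y_t)\,dB^i_t,\qquad Y_0\in\bbR^{d_0}.
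\end{equation}
Here $B$ is a $d$-dimensional fBm with Hurst index $H\in(1/4,1)$, and the equation is understood in the geometric rough path sense. It is a Young equation if $H>1/2$. Only the first coordinate $X=Y^1$ is observed, at the times $j/n$, $0\le j\le n$, so the volatility may depend on hidden variables. The targets are $H$ and the integrated volatility
\[
\bbV=\int_0^1a(Y_t)\,dt,\qquad a=\sum_{i=1}^d(\sigma_i^1)^2 .
\]

The classical route from expansion to inference is blocked here. The correction in \cite{YY} contains the drift and Malliavin derivatives of the solution, and these are not determined by the observed path. In the fractional Ornstein--Uhlenbeck example of \cite{YY} it contains the mean reversion parameter, although the laws of the whole path for different values of that parameter are equivalent \cite{KL}.

We show that inference of every order is nevertheless possible. Consistent estimates of the corrections are not needed. It suffices to replace each unobservable local quantity by a statistic that has almost the same expectation against everything that happens away from it. We prove that finitely many linear conditions guarantee this to any given order, and that polynomials in the observed increments can meet them. The weights of these polynomials do not involve the $\sigma_i$, and they are smooth in $H$.

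Section \ref{sec:main} states the results and the strategy. Section \ref{sec:dec} proves the decoupling estimate. It concerns only the iterated integrals of fBm and can be read independently. Section \ref{sec:der} constructs the confidence bounds, and Section \ref{sec:tech} collects technical lemmas.

We close with some remarks on earlier work. For independent data, corrections of arbitrary order are due to Hall \cite{Hall}, among others. For Brownian realized volatility, Gon\c calves and Meddahi \cite{GM} obtained a second-order bootstrap refinement in a model without drift and leverage; see also \cite{HV}. In fractional models, estimation of $H$ by filtered variations goes back to \cite{IL,Coe}, and first-order limit theorems for variations of processes controlled by fBm are in \cite{LW}. The bootstrap of \cite{BHLP} is shown to be valid to first order. The nonasymptotic intervals of \cite{BNP} are conservative and concern fBm itself. We know of no earlier confidence bound of higher order for \eqref{sde} with unknown $H$ and unknown coefficients.

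Several ideas in the proof are borrowed. Finite range decompositions come from the renormalization group \cite{BGM}. The principle that finitely many local quantities govern distant correlations is Wilson's operator product expansion \cite{Wil}. Expansions by iterated Stein equations were developed in \cite{Bar} and, under local dependence, in \cite{RR}. The new steps are Propositions \ref{prop:dec}, \ref{prop:rep} and \ref{prop:stein}.

\section{Main results and strategies}\label{sec:main}
\subsection{Confidence bounds of arbitrary order}
\begin{ass}\label{ass}
(i) $\sigma_0,\dots,\sigma_d$ are smooth, and bounded together with all their derivatives. (ii) $\bbV^{-1}\in L^p$ for every $p$.
\end{ass}
Put $\bbG=\int_0^1a(Y_t)^2dt$. Since $\bbV^2\le\bbG\le\|a\|_\infty\bbV$, this is exactly the assumption of \cite{YY} when $d_0=d=1$. Fix $d$ and a compact interval $\I\subset(1/4,1)$. A {\it bounded class} is a set of models $(H,\sigma,Y_0)$ with $H\in\I$ and fixed $d_0$, on which each norm $\|\sigma_i\|_{C^k_b}$ and each $\|\bbV^{-1}\|_p$ is bounded.

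Fix a nonzero finite sequence $b^1=(b_1,b_2,\dots)$ with sum zero, for example $(1,-1)$, and let $b^2=(b_1,b_1,b_2,b_2,\dots)$. For a standard fractional Gaussian noise $(g_j)$ of index $H$, let $\nu_k(H)$ be the variance of $\sum_lb^k_lg_l$. Then $\nu_2=2^{2H}\nu_1$. Set
\[
\Sigma^\infty_{kk'}(H)=2\sum_{j\in\mathbb Z}\operatorname{Corr}\Big(\sum_lb^k_lg_l,\sum_lb^{k'}_lg_{j+l}\Big)^2,\qquad
\mathfrak s(H)^2=\frac{\Sigma^\infty_{11}-2\Sigma^\infty_{12}+\Sigma^\infty_{22}}{(2\log2)^2}.
\]
The matrix $\Sigma^\infty$ is positive definite, being a Gram matrix of two spectral densities that are not proportional. The constant $\mathfrak s^2$ is the asymptotic variance, for fBm, of the classical estimator of $H$ built from these two filters \cite{IL,Coe}.

Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(\alpha)$. Let $\zeta$ be a standard normal variable independent of $B$.

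\begin{theorem}\label{thm:main}
Let $K\ge1$, $\epsilon\in(0,1/2)$ and $\alpha\in(0,1)$. There is $\delta>0$ with the following property. For each target $\gamma\in\{H,\bbV\}$ there are functions $\hat\gamma_n$, $\hat s_n>0$ and $Q_n$ of the data $(X_{j/n})_{0\le j\le n}$, not depending on $H$, $\sigma$ or $Y_0$, such that the bound
\[
L_n(\alpha)=\hat\gamma_n-n^{-1/2}\hat s_n\big(z_\alpha\sqrt{1+\tau^2}-Q_n-\tau\zeta\big),\qquad\tau=n^{-\delta},
\]
satisfies, uniformly over every bounded class,
\begin{equation}\label{cover}
P\big[\gamma\ge L_n(\alpha)\big]=\alpha+O(n^{-K}).
\end{equation}
Only $Q_n$ depends on $\alpha$, and $|Q_n|\le n^{-1/2+\epsilon}$ for large $n$. Moreover there is a function $\vartheta:\I\to[1-\epsilon,1+\epsilon]$ such that, in probability,
\begin{equation}\label{length}
\hat s_n^2\to\vartheta(H)\,\mathfrak s(H)^2\,\frac{\bbG}{\bbV^2}\quad\text{if }\gamma=H,\qquad
\frac{\hat s_n^2}{(2\log n)^2}\to\vartheta(H)\,\mathfrak s(H)^2\,\bbG\quad\text{if }\gamma=\bbV.
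\end{equation}
\end{theorem}

\begin{theorem}\label{thm:known}
If $H$ is known, the same holds for $\gamma=\bbV$ with statistics that depend on $H$, and with \eqref{length} replaced by $\hat s_n^2\to\vartheta\,\Sigma^\infty_{11}(H)\,\bbG$ for some $|\vartheta-1|\le\epsilon$.
\end{theorem}

\begin{remark}\rm
For large $n$ we have $L_n(1-\alpha/2)<L_n(\alpha/2)$, and the interval between them has coverage $1-\alpha+O(n^{-K})$. With $H$ unknown, its length is of order $n^{-1/2}$ for $H$ and $n^{-1/2}\log n$ for $\bbV$. These rates are optimal already when $X$ is a multiple of fBm \cite{BF}.
\end{remark}

\begin{remark}\rm
The term $\tau\zeta$ makes the bound randomized, with vanishing weight. It takes the place of a Cram\'er type condition, and we do not prove that it can be dropped. The weights in our statistics are defined through a spectral projection, and we give no numerical values for the constants.
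\end{remark}

\subsection{Strategies and notation}
We build two estimators $\hat V_1(\eta),\hat V_2(\eta)$ of $\bbV$ from a hypothetical index $\eta$. At $\eta=H$ their errors satisfy a Stein identity of arbitrary order in which {\it every coefficient is observable} (Proposition \ref{prop:stein}). The estimator $\hat H$ solves $\hat V_1=\hat V_2$. The identity expresses a coverage error of order $n^{-j/2}$, up to higher order, as the expectation of a statistic. Shifting the bound by that statistic gains a factor $n^{-1/2}$, and the step can be repeated.

Extend $B$ to the whole line and $Y$ to $[0,2]$. For a word $w$ in the letters $0,\dots,d$, let $S^w_{s,t}(\beta)$ be the iterated integral of a path $\beta$ over $[s,t]$, with $\beta^0_t=t$ and $S^\emptyset=1$. We write $S^w_{s,t}=S^w_{s,t}(B)$. We use Chen's identity and the shuffle identity freely \cite{FV}. The length of $w$ is $|w|$, and $\|w\|$ counts $1$ for each letter $0$ and $H$ for each other letter. A random variable is {\it carried by} $J\subset\bbR$ if it is a function of the increments of $B$ over intervals contained in $J$. Fix a compact interval $\I'\subset(1/4,1)$ whose interior contains $\I$, and put $\kappa=H\wedge(1-H)$.

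The construction depends on a small $\delta>0$. A quantity is $\tO(n^\theta)$ if there is $c_0$, {\it independent of $\delta$ and $p$}, such that its $L^p$ norm is $O(n^{\theta+c_0\delta})$ for all small $\delta$ and all $p$. Such bounds are uniform in auxiliary indices and over the bounded class, and $c_0$ does not depend on the class. The number of steps in the construction depends only on $K$ and $\I$. Thus finitely many $c_0$ occur, and $\delta$ is fixed at the end.

\section{Decoupling of functionals involving iterated integrals}\label{sec:dec}
\subsection{Decomposition in scale}
Take a nonzero $\varphi\in C_c^\infty((0,1))$ and a $d$-dimensional white noise $\mathcal W$ on $\bbR\times(0,\infty)$ with intensity $s^{-2}dx\,ds$. Put
\[
B(\theta)_t=\int\theta(s)\Big\{\varphi\Big(\frac{t-x}s\Big)-\varphi\Big(\frac{-x}s\Big)\Big\}\mathcal W(dx,ds).
\]
For real $\theta$, an increment of length $t$ has variance $\int\theta(s)^2\varpi(t/s)\,ds/s$ in each coordinate, where $\varpi(t)=\|\varphi(t+\cdot)-\varphi\|_{L^2}^2\le C(t^2\wedge1)$. For complex $z$ near $\I'$, let
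\[
\theta_z(s)=s^z\Big(\int_0^\infty r^{2z}\varpi(1/r)\frac{dr}r\Big)^{-1/2}.
\]
Then $B(\theta_H)$ is an fBm, and we take it as $B$. Define $B^-,B^\circ,B^+$ by restricting $\theta_z$ to $(0,1]$, $(1,2]$, $(1,\infty)$. The paths $B^\circ$ and $B^+$ are smooth, and holomorphic in $z$ as elements of $L^p(\Omega;C^\ell)$ on bounded intervals, for all $p,\ell$. For $z=H$ the following hold.
\begin{itemize}
\item $B=B^-+B^+$, with independent summands.
\item The increments of $B^-$ on two sets at distance at least $1$ are independent.
\item $2^HB^-_{\cdot/2}$ has the law of $B^-+B^\circ$.
\end{itemize}

\begin{lemma}\label{lem:hol}
On a bounded time interval, $h\mapsto S^w_{s,t}(B^-+h)$ is a continuous $L^p$-valued polynomial of degree at most $|w|$ on $C^1$. It extends holomorphically to $z$ in a complex neighbourhood of $\I'$. For $w\ne\emptyset$ and $\|h\|_{C^1}\le1$, its $L^p$ norm is at most $C|t-s|^{\operatorname{Re}z}$.
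\end{lemma}
\begin{proof}
Fix $H_0\in\I'$. Choose $H_-<H_0$ and $\rho\in[1,2)$ with $H_0<1/\rho<2H_-$. Consider real $\theta$ on $(0,1]$ with norm $\|\theta\|=\sup|\theta(s)|s^{-H_-}$. The rectangular increments of the covariance of $B(\theta)$ are those of $\int\theta(s)^2\varphi_2((t-t')/s)\,ds/s$, where $\varphi_2$ is smooth with compact support. On a square of side $r$, the function $\varphi_2((t-t')/s)$ has bounded rectangular increments and $1$-variation at most $Cr/s$. Its $\rho$-variation is therefore at most $C(r/s)^{1/\rho}$. After integration in $s$, the covariance has $\rho$-variation at most $C\|\theta\|^2r^{1/\rho}$.

By the theory of Gaussian rough paths \cite[Chapter 15]{FV}, the iterated integrals of the piecewise linear approximations of $B(\theta)+h$ converge in $L^p$. The limits are $O(|t-s|^{|w|/(2\rho)})$, uniformly for bounded $(\theta,h)$. The approximations are polynomials in $(\theta,h)$, so the limit is a bounded polynomial. By polarization it extends to complex $(\theta,h)$ with the same bounds up to a constant. The map $z\mapsto\theta_z1_{(0,1]}$ is holomorphic in our norm near $H_0$. This gives the extension, and the bound for $|w|\ge2$. The bound for $|w|=1$ follows from the variance formula.
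\end{proof}

For a polynomial $\Theta$ in iterated integrals, put $\langle\Theta\rangle(h)=E[\Theta(B^-+h)]$. For $z=H$ we have $E[\Theta\mid B^+]=\langle\Theta\rangle(B^+)$. Two functionals carried by sets at distance at least $1$ are conditionally independent given $B^+$.

\subsection{The coarse-graining operator}
A {\it monomial} is a formal finite product $\fm=\prod_{j\in\mathbb Z}S^{w_j}_{j,j+1}$. It has $|\fm|=\sum_j|w_j|$ letters. Put $J_l=[-l-1,l+1]$, and call $\fm$ {\it central} if it is carried by $J_{|\fm|}$.

\begin{lemma}\label{lem:gap}
Every monomial factors as $\fm'\fm''$, where $\fm'$ is central and $\fm''$ is carried by the complement of the interior of $J_{|\fm'|+1}$.
\end{lemma}
\begin{proof}
Let $l\ge0$ be the least integer such that $J_{l+1}$ carries at most $l$ letters. By minimality $J_l$ carries at least $l$ letters. So $J_l$ carries exactly $l$ letters, and the two adjacent unit intervals carry none.
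\end{proof}

Fix integers $q,L,\ell$. Let $\mathfrak S_q$ be the complex span of products of iterated integrals over subintervals of $[0,1]$ with at most $q$ letters in total. Let $\mathcal E$ be the Banach space of families $x=(x_\fm)$, indexed by the central monomials with $|\fm|\le L$. Here $x_\fm$ is a continuous polynomial of degree at most $q+|\fm|$ on the complex $C^\ell$ paths on $J_{|\fm|}$ that vanish at $0$. Paths are normed by $\max_{j\le\ell}\|h^{(j)}\|_\infty$, and polynomials by the sum of the sup norms of their homogeneous parts on the unit ball. The {\it effect} of $\Theta\in\mathfrak S_q$ is
\[
\eff_z\Theta=\big(\langle\Theta\fm\rangle\big)_\fm\in\mathcal E.
\]
It is holomorphic in $z$ by Lemma \ref{lem:hol}.

\begin{proposition}\label{prop:dec}
Given $q,L,K'$, one can choose $\ell$ so that the following holds. Each $H_0\in\I'$ is the centre of a disc on which there is a holomorphic family of bounded linear maps $\Lambda_z:\mathcal E\to\mathbb C^{p_0}$, with $p_0<\infty$, having this property. If $H$ is real and in the disc, $\Theta\in\mathfrak S_q$ and $\Lambda_H\eff_H\Theta=0$, then
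\begin{equation}\label{dec}
\big|E\big[\Theta\,S^w_{-R,0}S^{w'}_{0,R}\,U\big]\big|\le CR^{-K'}\|\eff_H\Theta\|\,\|U\|_4
\end{equation}
whenever $R=(L+2)2^i$ with $i\ge0$, $|w|+|w'|\le L$, and $U$ is carried by $\bbR\setminus(-R,R)$.
\end{proposition}
\begin{proof}
{\it Step 1: the operator.} For a path $\beta$, let $\tilde\beta=2^H\beta(\cdot/2)$ and $(\mathcal D\Theta)(\beta)=\Theta(\tilde\beta)$. We have $S^w_{j,j+1}(\beta)=2^{-\|w\|}S^w_{2j,2j+2}(\tilde\beta)$. By Chen's identity and Lemma \ref{lem:gap}, a central monomial can be written as
\[
\fm(\beta)=\sum c(\fm,\fm',\fm'')\,\fm'(\tilde\beta)\,\fm''(\tilde\beta),
\]
where $|\fm'|+|\fm''|=|\fm|$, all factors are carried by $2J_{|\fm|}$, and the constants are entire in $H$. Since $\Theta\fm'$ is carried by $J_{|\fm'|}$, the gap gives $\langle\Theta\fm'\fm''\rangle=\langle\Theta\fm'\rangle\langle\fm''\rangle$. The scaling property of $B^-$ now yields $\eff_H\mathcal D\Theta=\mathcal T_H\eff_H\Theta$, where
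\[
(\mathcal T_zx)_\fm(h)=\sum c(\fm,\fm',\fm'')\,E\Big[\big(x_{\fm'}\langle\fm''\rangle\big)\big(B^\circ+2^zh(\cdot/2)\big)\Big].
\]
The operator $\mathcal T_z$ is bounded on $\mathcal E$ and holomorphic in $z$.

{\it Step 2: quasi-compactness.} Grade $\mathcal E$ by the number of letters $l$ and the degree of homogeneity $j$. Terms with $\fm''\ne1$ increase $l$. When $\fm''=1$, averaging over $B^\circ$ preserves the top degree part and adds terms of lower degree. So $\mathcal T_H$ is block triangular. Each diagonal block is a finite matrix, independent of $\ell$, composed with the substitution $h\mapsto h(\cdot/2)$.

Subtract from $h$ its Taylor polynomial of degree $\ell-1$ at $0$. After the substitution, the $r$-th derivative of the remainder on $J_l$ is at most
\[
2^{-\ell}\frac{(l+1)^{\ell-r}}{(\ell-r)!}\|h\|\le2^{-\ell}e^{l+1}\|h\|,\qquad r\le\ell.
\]
Thus the substitution, which has norm at most $1$, is within $C2^{-\ell}$ of a finite rank map, with $C$ independent of $\ell$. The same is then true of each diagonal block. Modulo compact operators, the spectrum of a block triangular operator is contained in the union of the spectra of its diagonal blocks. Hence the essential spectral radius of $\mathcal T_H$ is at most $C2^{-\ell}$.

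Choose $\ell$ so that this radius is less than $2^{-K'-L}$. Take a circle of radius $\varrho<2^{-K'-L}$, larger than the essential radius, that avoids the spectrum of $\mathcal T_{H_0}$. For $z$ near $H_0$,
\[
\pi_z=1-\frac1{2\pi\mathrm i}\oint_{|\lambda|=\varrho}(\lambda-\mathcal T_z)^{-1}d\lambda
\]
is a holomorphic family of projections of finite rank \cite[Chapter VII]{Kato}, and $\|\mathcal T_z^i(1-\pi_z)\|\le C\varrho^i$. Put $\Lambda_z=\pi_{H_0}\pi_z$. It has the same kernel as $\pi_z$ when $z$ is close to $H_0$.

{\it Step 3: the estimate.} Under the hypothesis, $\|\eff_H\mathcal D^i\Theta\|\le C\varrho^i\|\eff_H\Theta\|$. By self-similarity, the expectation in \eqref{dec} equals
\[
2^{i(\|w\|+\|w'\|)}E\big[(\mathcal D^i\Theta)\,S^w_{-L-2,0}S^{w'}_{0,L+2}\,U'\big],
\]
where $U'$ has the law of $U$ and is carried by $\bbR\setminus(-L-2,L+2)$. Expand the two iterated integrals into products $\fm'\fm''$. By conditional independence,
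\[
\big|E[(\mathcal D^i\Theta)\fm'\fm''U']\big|\le\big\|\langle(\mathcal D^i\Theta)\fm'\rangle(B^+)\big\|_2\|\fm''U'\|_2\le C\varrho^i\|\eff_H\Theta\|\,\|U\|_4.
\]
Since $2^{iL}\varrho^i\le2^{-iK'}$, this proves \eqref{dec}.
\end{proof}

\subsection{Replacement by polynomials in discrete observations}
A {\it path polynomial} of degree $m$ is a homogeneous polynomial in symbols $\mathsf X_{s,t}$ of degree $1$ and $\mathsf V_{s,t}$ of degree $2$, where $0\le s<t\le1$. Fix $D$. For a vector $c=(c_w)_{1\le|w|\le D}$, put $X^{c,w'}_t=\sum_wc_{ww'}S^w_{0,t}$, where undefined coefficients are zero. The value $\fp[c]$ of a path polynomial $\fp$ is defined by substituting
\begin{equation}\label{subst}
\mathsf X_{s,t}=X^{c,\emptyset}_t-X^{c,\emptyset}_s=\sum_{w\ne\emptyset}X^{c,w}_sS^w_{s,t},\qquad
\mathsf V_{s,t}=\sum_{i=1}^d\int_s^t(X^{c,i}_r)^2dr .
\end{equation}
This is a homogeneous polynomial in $c$. By the shuffle identity, its coefficients lie in $\mathfrak S_{mD}$. For $k=1,2$, define
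\[
\fq^k_N=\frac{N^{2z}}{\nu_k(z)}\operatorname*{average}_j\Big(\sum_lb^k_l\,\mathsf X_{(j+l-1)/N,(j+l)/N}\Big)^2,
\]
where the average is over all $j\geq0$ for which the times lie in $[0,1]$.

\begin{lemma}\label{lem:bias}
For bounded $c$, we have $\|\eff_H(\fq^k_N-\mathsf V_{0,1})[c]\|\le CN^{-(2H\wedge1)}$, locally uniformly in $H\in(1/4,1)$.
\end{lemma}
\begin{proof}
It suffices to evaluate on $\beta=B^-+h$, with $h$ real and $\|h\|_{C^2}\le1$. Put $s=j/N$ and
\[
\xi_w=\nu_k^{-1/2}N^{\|w\|}\sum_lb^k_l\big(S^w_{s,s+l/N}-S^w_{s,s+(l-1)/N}\big).
\]
These variables are bounded in $L^p$. We have $\xi_0=0$, because the filter has sum zero, and $E[\xi_i\xi_{i'}]=1_{\{i=i'\}}$ for $i,i'\ge1$. The path $\beta-B$ is $C^2$. Hence using $\beta$ in place of $B$ changes $\xi_i$ by $O(N^{H-2})$ and $\xi_{ii'}$ by $O(N^{H-1})$. By \eqref{subst}, the $j$-th term of $\fq^k_N$ minus $N\mathsf V_{s,s+1/N}$ is therefore
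\[
\sum_{i,i'\ge1}X^{c,i}_sX^{c,i'}_s\big(\xi_i\xi_{i'}-1_{\{i=i'\}}\big)+N^{-H}\sum F_s\,\xi+O_{L^p}(N^{-(2H\wedge1)}).
\]
In the second sum, $F_s$ is a polynomial in the $X^{c,w}_s$. The variable $\xi$ is either $\xi_i\xi_{i'i''}$ or $N^{1+H}\int_s^{s+1/N}(B^i_t-B^i_s)dt$.

We test these terms against a fixed polynomial $F$ in iterated integrals of $\beta$, which includes the factor $\fm$. Let $G$ be in the first chaos. Gaussian integration by parts gives $E[GF]=E[D_GF]$, where $D_G$ differentiates along the shift $\operatorname{Cov}(B^-_\cdot,G)$. Translation of a rough path by a path of bounded variation is polynomial and bounded on bounded sets \cite[Section 9.4]{FV}. So each $D_G$ costs a factor bounded by the total variation of its shift.

For $G=\xi_i$ this variation is $O(N^{-H})$. Indeed, $t\mapsto\operatorname{Cov}(B_t,\sum_lb^k_l(B_l-B_{l-1}))$ has finite variation on $\bbR$, since its derivative is $O(|t|^{2H-3})$ at infinity. Scaling gives $O(N^{-H})$, and $B^+$ contributes $O(N^{H-2})$. Similarly the variation is $O(N^{-\kappa})$ for a normalized increment $G=N^H(B^i_t-B^i_{t'})$ with $|t-t'|\le C/N$.

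Two integrations by parts bound the first sum by $O(N^{-2H})$. For the second sum, write
\[
E[\xi_i\xi_{i'i''}F]=E[\xi_{i'i''}D_{\xi_i}F]+E[(D_{\xi_i}\xi_{i'i''})F].
\]
The first term is $O(N^{-H})$. The variable $D_{\xi_i}\xi_{i'i''}$ is an integral of normalized increments against a measure of bounded mass, and so is the other type of $\xi$. These terms are $O(N^{-\kappa})$. Finally, $H+\kappa=2H\wedge1$, and the boundary cells contribute $O(1/N)$.
\end{proof}

\begin{proposition}\label{prop:rep}
Given $m,D,L,K'$, there is an integer $N_0$ with the following property. To every product $\fp$ of symbols of total degree $m$ one can associate a real polynomial $\fp'_H$ of degree $m$ in the symbols $\mathsf X_{0,j/N_0}$, $1\le j\le N_0$, such that:
\begin{itemize}
\item[(a)] the coefficients of $\fp'_H$ are smooth in $H\in\I'$, and each of their derivatives is bounded uniformly in $\fp$;
\item[(b)] for $H\in\I'$, for $R,w,w',U$ as in \eqref{dec}, and for every coefficient $\Theta$ of the polynomial $c\mapsto(\fp-\fp'_H)[c]$,
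\[
\big|E[\Theta\,S^w_{-R,0}S^{w'}_{0,R}\,U]\big|\le CR^{-K'}\|U\|_4 .
\]
\end{itemize}
For $m=2$, the same holds for $\fp=\fq^k_N-\mathsf V_{0,1}$, with the bounds in (a) and (b) multiplied by $N^{-1/2-c_1}$ for some $c_1>0$.
\end{proposition}
\begin{proof}
Work in the disc of Proposition \ref{prop:dec}, with $q=mD$. Let $g(\fp)$ be the holomorphic vector function obtained by applying $\Lambda_z\eff_z$ to all coefficients of $\fp[c]$. Consider the monomials $\mathfrak d=\mathsf X_{0,t_1}\cdots\mathsf X_{0,t_m}$ with dyadic rational times. Let $\mathcal N$ be the module generated by the $g(\mathfrak d)$ over the ring of holomorphic germs at $H_0$.

This ring is a principal ideal domain. Hence $\mathcal N$ is generated by finitely many $g(\mathfrak d_\iota)$, whose times have a common denominator $N_0$. On a smaller disc, the matrix with these columns has a Smith normal form
\[
\mathsf A(z)\operatorname{diag}\big((z-H_0)^{k_1},\dots,(z-H_0)^{k_r},0,\dots\big)\mathsf B(z),
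\]
with $\mathsf A$ and $\mathsf B$ holomorphic and invertible. A function $g$ belongs to $\mathcal N$ exactly when $(\mathsf A^{-1}g)_i$ vanishes at $H_0$ to order at least $k_i$ for $i\le r$, and vanishes identically for $i>r$. These conditions pass to locally uniform limits.

Approximate $\fp$ by rounding its times to multiples of $1/N$, with $N=2^i$, and by replacing $\mathsf V_{s,t}$ with
\[
N^{2z-1}\sum_{s<j/N\le t}\mathsf X_{(j-1)/N,j/N}^2 .
\]
The approximations have $g\in\mathcal N$, and their effects are bounded on the disc by Lemma \ref{lem:hol}. Let $z=H$ be real. On the path $B^-+h$, \eqref{subst} gives
\[
\mathsf X_{t,t+1/N}=\sum_{i\ge1}X^{c,i}_t(B^i_{t+1/N}-B^i_t)+o_{L^p}(N^{-H}).
\]
The weights $X^{c,i}$ are continuous in $L^p$. The law of large numbers for products of fractional Gaussian noises thus shows that the approximations converge to $\fp[c]$ in $L^p$, uniformly for bounded $h$. By Vitali's theorem the effects converge locally uniformly in the disc. Hence $g(\fp)\in\mathcal N$.

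Divide $(\mathsf A^{-1}g(\fp))_i$ by $(z-H_0)^{k_i}$ and apply $\mathsf B^{-1}$. This gives holomorphic $\lambda_\iota$ with $g(\fp)=\sum\lambda_\iota g(\mathfrak d_\iota)$. On a smaller real interval,
\[
\|\lambda\|_{C^j}\le C\|g(\fp)\|_{C^{j+\max k_i}}.
\]
The function $g(\fp)$ is bounded on the disc uniformly in $\fp$, so Cauchy's estimates bound the right side. Proposition \ref{prop:dec} gives (b) for $\sum\lambda_\iota(H)\mathfrak d_\iota$, and therefore for its real part.

For $\fp=\fq^k_N-\mathsf V_{0,1}$, the function $g(\fp)$ is still bounded on the disc, and it is $O(N^{-(2H\wedge1)})$ at real points by Lemma \ref{lem:bias}. Since $2H\wedge1>1/2$, the Landau--Kolmogorov inequality shows that each of its derivatives is $O(N^{-1/2-c_1})$ on the real interval. This proves the last assertion locally. To finish, cover $\I'$ by finitely many intervals, take a common $N_0$, and combine the local choices by a smooth partition of unity.
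\end{proof}

\section{Derivation of the confidence bounds}\label{sec:der}
We may assume that $K$ is an integer. It suffices to prove \eqref{cover} with error $\tO(n^{-K})$ for arbitrary $K$. Since $H>1/4$, we can fix $D$ with
\begin{equation}\label{D}
D\,(H+\kappa-1/2)\ge K+1\qquad\text{for all }H\in\I.
\end{equation}
Put $L=D^2+D$ and $K'=(K+D+1)/\delta$. Choose $R=(L+2)2^i\in[n^\delta,2n^\delta)$.

\subsection{Local polynomials}
For $\eta\in\I'$, put
\[
x_j(\eta)=n^\eta(X_{j/n}-X_{(j-1)/n}),\qquad\bar a_j=n\int_{(j-1)/n}^{j/n}a(Y_t)\,dt .
\]
A {\it local polynomial} $P_j(\eta)$ is a polynomial in the $x_l(\eta)$ and $\bar a_l$ with $|l-j|=\tO(1)$. It is homogeneous of a fixed even degree, where $\bar a_l$ has degree two. Its coefficients are smooth functions of $\eta$ that do not depend on the model. The sum of their absolute values is $\tO(1)$, and the same holds for each of their derivatives. Its {\it support} is a closed interval of length $\tO(1/n)$ containing cell $j$ and all cells used.

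An {\it additive functional} is an average $A(\eta)=n^{-1}\sum_{j=1}^nP_j(\eta)$. It is {\it observable} if no $\bar a_l$ occurs. The derivative in $\eta$ of an additive functional is again one. By Lemma \ref{lem:flow},
\begin{equation}\label{Abound}
\sup_{|\eta-H|\le1/\log n}|A(\eta)|=\tO(1).
\end{equation}
An omitted argument means $\eta=H$. The {\it reference model} is $X=B^1$, with $a=1$.

Given $0\le s_-<s_+$, a smooth random function $U$ on $\bbR^{d_0}$ is {\it admissible} if it is carried by $[0,s_-]\cup[s_+,\infty)$ and
\[
\sup_y|\partial^\mu U(y)|=\tO(n^{|\mu|(1/2-\kappa)})\qquad\text{for every multi-index }\mu.
\]
A local polynomial $P$ is {\it null} if there is an interval $[s_-,s_+]$ of length $\tO(1/n)$, containing its support and not depending on the model, such that
\begin{equation}\label{null}
E[P\,U(Y_{s_+})]=\tO(n^{-K-1})\qquad\text{for every admissible }U.
\end{equation}

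A {\it window} is an interval $[u,u+r]\subset[0,1]$ with $nu\in\mathbb Z$, $nr\in N_0\mathbb Z$ and $nr=\tO(1)$, for which either $u=0$ or $u\ge Rr$. Let $\fp^{u,r}$ be the value of a path polynomial under the substitution
\[
\mathsf X_{s,t}=r^{-\eta}(X_{u+rt}-X_{u+rs}),\qquad\mathsf V_{s,t}=r^{-1}\int_{u+rs}^{u+rt}a(Y_v)\,dv,
\]
with its coefficients evaluated at $\eta$.

\begin{lemma}\label{lem:null}
For $\fp$ and $\fp'$ as in Proposition \ref{prop:rep} and any window, $(\fp-\fp')^{u,r}$ satisfies \eqref{null} with $s_-=(u-Rr)\vee0$ and $s_+=u+Rr$. Consequently, every local polynomial $P$ admits an observable local polynomial $P'$ such that $P-P'$ is null.
\end{lemma}
\begin{proof}
Write $\sigma_w=\sigma_{w_1}\cdots\sigma_{w_k}$, with the vector fields acting as differential operators. Put $c_w=r^{\|w\|-H}(\sigma_wy^1)(Y_u)$, where $y^1$ is the first coordinate function. Apply Lemma \ref{lem:flow}(i) to $X$ and to the $\sigma^1_i(Y)$. This gives
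\[
(\fp-\fp')^{u,r}=(\fp-\fp')[c]+\tO(n^{-HD}),
\]
where the right side is evaluated on the fBm $r^{-H}(B_{u+r\cdot}-B_u)$. Its main term is a finite sum of terms $f(Y_u)\Theta$. Here $f$ is bounded with all its derivatives, and $\Theta$ is as in Proposition \ref{prop:rep}(b).

Expand $f(Y_u)$ to order $D$ in the $S^w_{s_-,u}$. Expand $U(Y_{s_+})$ by Taylor's formula of order $D$ at $Y_{s_-}$. In that formula, expand $Y_{s_+}-Y_{s_-}$ to order $D$ in the $S^w_{s_-,s_+}$. Since $Y_{s_+}-Y_{s_-}=\tO(n^{-H})$, all the remainders are $\tO(n^{-K-1})$ by \eqref{D}.

By the Chen and shuffle identities, we are left with finitely many terms
\[
E\big[\Theta\,S^w_{s_-,u}S^{w'}_{u,s_+}\,U'\big],\qquad|w|+|w'|\le L.
\]
Each $U'=\tO(n^{D/2})$ is a function of $Y_{s_-}$ and of derivatives of $U$ at that point. It is therefore carried by $\bbR\setminus(u-Rr,u+Rr)$. If $u=0$, then $w$ is empty and $Y_{s_-}$ is deterministic. After rescaling, Proposition \ref{prop:rep}(b) bounds each term by $R^{-K'}\tO(n^{D/2})=\tO(n^{-K-1})$.

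For the last assertion, enclose the support of $P$ in an interval $[u,u+r]\subset[0,1]$ with $nu\in\mathbb Z$, $nr\in N_0\mathbb Z$ and $nr=\tO(1)$. If $u<Rr$, use $[0,(R+1)r]$ instead. On this window, $P$ is a linear combination of products $\fp^{u,r}$ with coefficients of total size $\tO(1)$. Replace each $\fp$ by $\fp'$. By Proposition \ref{prop:rep}(a), the result is an observable local polynomial.
\end{proof}

\subsection{The estimators and the observable Stein identity}
Let $N$ be a large multiple of the integer $N_0$ for $m=2$. It is fixed below and does not depend on $n$. Put $r=N/n$. A {\it block} is an interval $[u,u+r]\subset[Rr,1]$ with $u\in r\mathbb Z$. Only $\tO(1)$ cells lie outside the blocks. For $k=1,2$, define the observable additive functional
\[
\hat V_k(\eta)=r\sum_{\text{blocks}}\big(\fq^k_N-(\fq^k_N-\mathsf V_{0,1})'\big)^{u,r}+\frac1n\sum_{\text{other cells}}(\bar a_j)' .
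\]
Then $\hat V_k-\bbV=n^{-1}\sum_je^k_j$, where a block is indexed by its first cell and its other cells get $e^k_j=0$. Every $e^k_j$ is null by Lemma \ref{lem:null}. Put
\[
M=(M_1,M_2),\qquad M_k=\sqrt n\,(\hat V_k(H)-\bbV).
\]

Let $\calc$ be the class of deterministic smooth functions $F(\eta,\mathsf x,\mathsf a)$ on $\I'\times\bbR^2\times\bbR^{p'}$, for any $p'$, which may depend on $n$ but not on the model, and whose derivatives of each order, including order zero, are $\tO(1)$ in sup norm. Inside an expectation, $F$ is evaluated at $(H,M,A)$. Here $A$ is a vector of observable additive functionals, which we enlarge when necessary.

\begin{proposition}\label{prop:stein}
There are observable additive functionals $\hat G_{kl}$, $k,l=1,2$, with the following property. For every $A$ there are finitely many observable additive functionals $A_\iota$ and multi-indices $\mu_\iota$ such that, for all $F\in\calc$,
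\begin{equation}\label{stein}
E[M_kF]=\sum_lE[\hat G_{kl}\,\partial_{\mathsf x_l}F]+n^{-1/2}\sum_\iota E[A_\iota\,\partial^{\mu_\iota}F]+\tO(n^{-K}).
\end{equation}
The derivatives $\partial^{\mu_\iota}$ act on $(\mathsf x,\mathsf a)$.
\end{proposition}
\begin{proof}
Let $P_j$ be null, with interval $[s_-,s_+]$. Let $\Delta_j$ be the part of $(M,A)$ formed by the summands whose supports meet $(s_-,s_+)$. Its $M$-components are $n^{-1/2}$ times local polynomials, and its $A$-components are $n^{-1}$ times local polynomials.

The other summands are supported in $[0,s_-]$ or in $[s_+,1]$. Evaluate the latter on the solution restarted from $y$ at time $s_+$. This gives a random function $U$ with
\[
F\big(H,(M,A)-\Delta_j\big)=U(Y_{s_+}).
\]
We claim that $U$ is admissible. The $e^k_l$ have mean $\tO(n^{-K-1})$ in the reference model, by \eqref{null} with $U=1$. So Lemma \ref{lem:sum} bounds the restarted part of $M$ by $\tO(n^{1/2-\kappa})$, uniformly in $y$. The restarted part of $A$ is $\tO(1)$, uniformly in $y$. By Lemma \ref{lem:flow}(ii), the $y$-derivatives of both parts are bounded in every $L^p$ by a power of $n$ that does not depend on the order of the derivative. Apply the Landau--Kolmogorov inequality with a sufficiently high derivative. It shows that each derivative obeys the same $\tO$ bound as the function. The chain rule proves the claim.

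Now use \eqref{null}, and expand $U(Y_{s_+})$ by Taylor's formula around $(M,A)$:
\begin{equation}\label{rec}
E[P_jF]=-\sum_{1\le|\mu|\le2K+1}\frac1{\mu!}E\big[P_j(-\Delta_j)^\mu\partial^\mu F\big]+\tO(n^{-K-1}).
\end{equation}
Apply this with $P_j=e^k_j$, multiply by $n^{-1/2}$ and sum over $j$. The term containing $\partial_{\mathsf x_l}F$ has the coefficient
\begin{equation}\label{Gstar}
G^*_{kl}=\frac1n\sum_je^k_j\sum_{j'\text{ near }j}e^l_{j'},
\end{equation}
where ``near'' refers to the summands in $\Delta_j$. This coefficient does not depend on $A$. Every other coefficient is $n^{-1/2}$ times an additive functional.

Next let $\Pi=n^{-1}\sum P_j$ be any additive functional, and put $\Pi'=n^{-1}\sum P'_j$. Apply \eqref{rec} to $P_j-P_j'$. For $f\in\calc$ we get
\[
E[\Pi f]=E[\Pi'f]+n^{-1/2}\sum_\mu E[\Pi_\mu\partial^\mu f]+\tO(n^{-K}),
\]
with additive functionals $\Pi_\mu$. Use this identity on every unobservable coefficient, and repeat $2K$ times. The terms that remain unobservable are then $\tO(n^{-K})$. This proves \eqref{stein} with $\hat G_{kl}=(G^*_{kl})'$.
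\end{proof}

\begin{lemma}\label{lem:first}
There are a symmetric matrix $\Sigma(H)$ and numbers $\beta_k(H)$ such that
\[
\hat G=\Sigma\,\bbG+\tO(n^{-\kappa}),\qquad\partial_\eta\hat V_k(H)=(2\log n+\beta_k)\bbV+\tO(n^{-\kappa}).
\]
As $N\to\infty$, we have $\Sigma\to\Sigma^\infty$ and $\beta_1-\beta_2\to2\log2$, uniformly on $\I$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:sum}, it suffices to compute means in the reference model. Let $\tilde e^k_j$ be the value of $\fq^k_N-\mathsf V_{0,1}-(\fq^k_N-\mathsf V_{0,1})'$ on the restriction of $B^1$ to $[j,j+1]$. Proposition \ref{prop:rep} gives
\[
\tilde e^k_j=\fq^k_N-1+O_{L^p}(N^{-1/2-c_1}),\qquad\|\tilde e^k_j\|_4=O(N^{-1/2}).
\]
Taking $U=1$ in part (b) and letting $R\to\infty$ gives $E[\tilde e^k_j]=0$. Taking $U=\tilde e^l_j$ gives
\[
N|E[\tilde e^k_0\tilde e^l_j]|\le CN^{-c_1}|j|^{-K'}\qquad(|j|>L+3).
\]
Put $\Sigma_{kl}=N\sum_{j\in\mathbb Z}E[\tilde e^k_0\tilde e^l_j]$. The correlations of the filtered noise are summable. Hence the term $j=0$ tends to $\Sigma^\infty_{kl}$ as $N\to\infty$, and each other term tends to zero. Thus $\Sigma\to\Sigma^\infty$.

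For all but $\tO(1)$ blocks, the summand of \eqref{Gstar} has reference mean $N\Sigma_{kl}+O(R^{1-K'})$. Replacing the summand by its observable version changes this mean by $\tO(n^{-K-1})$. This proves the formula for $\hat G$.

Under the true index $H$, the reference mean of $(\fq^k_N)^{u,r}$ is $n^{2(\eta-H)}\nu_k(H)/\nu_k(\eta)$. The reference mean of the correction is $r^{2(H-\eta)}$ times a function of $\eta$. That function vanishes at $H$, and its derivative is $O(N^{-1/2})$. Differentiation at $\eta=H$ gives
\[
\beta_k=-\nu_k'(H)/\nu_k(H)+O(N^{-1/2}).
\]
It remains to recall that $\nu_2=2^{2H}\nu_1$.
\end{proof}

Fix $N$ so large that $\Sigma$ is uniformly positive definite and $\beta_1-\beta_2>6/5$. We also require that
\begin{equation}\label{theta}
\vartheta=\frac{\Sigma_{11}-2\Sigma_{12}+\Sigma_{22}}{(\beta_1-\beta_2)^2\,\mathfrak s^2}
\end{equation}
and $\Sigma_{11}/\Sigma^\infty_{11}$ lie in $[1-\epsilon,1+\epsilon]$.

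We say that an event holds {\it with high probability} if its complement has probability $\tO(n^{-K})$. We write $\xi\approx\xi'$ if, with high probability, $|\xi-\xi'|$ is below a deterministic $\tO(n^{-K})$. By Assumption \ref{ass}(ii), $\bbV\ge n^{-\delta}$ outside an event whose probability decays faster than every power of $n$.

\begin{lemma}\label{lem:tight}
There is $L_n=\tO(1)$, with $L_n\ge n^{2\delta}$, such that $|M|\le L_n$ with high probability.
\end{lemma}
\begin{proof}
Use \eqref{stein} with an odd function $F(\mathsf x_k)$, with values in $[0,1]$ on the positive axis, that vanishes for $|\mathsf x_k|\le t$ and has modulus $1$ for $|\mathsf x_k|\ge t+1$. For some $c_0$, uniformly in $t\geq1$, we obtain
\[
t\,P[|M_k|>t+1]\le n^{c_0\delta}P[|M_k|>t]+\tO(n^{-K}).
\]
Start at $t=n^{(c_0+1)\delta}$ and iterate $\lceil K/\delta\rceil$ times.
\end{proof}

From now on, polynomials in $(M,A)$ are regarded as members of $\calc$. We multiply them by smooth cutoffs that equal one with high probability, which is possible by \eqref{Abound} and Lemma \ref{lem:tight}.

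Include $\hat G$ in $A$. Choose a symmetric matrix function $\Gamma(\mathsf a)$, with entries in $\calc$ and eigenvalues in $[n^{-3\delta}/2,2n^\delta]$, which equals the symmetric part of $\hat G$ whenever that matrix has eigenvalues in $[n^{-3\delta},n^\delta]$. By Lemma \ref{lem:first}, this is the case outside an event whose probability decays faster than every power of $n$. With $g$ standard normal in $\bbR^2$, put
\[
\overline F(\eta,\mathsf a)=E[F(\eta,\Gamma(\mathsf a)^{1/2}g,\mathsf a)].
\]
If $F\in\calc$, then $\overline F\in\calc$.

\begin{lemma}\label{lem:step}
For each $F\in\calc$ there is $F^*\in\calc$ with $E[F]=E[\overline F]+n^{-1/2}E[F^*]+\tO(n^{-K})$.
\end{lemma}
\begin{proof}
The function
\[
f=\int_0^1E\Big[\nabla_{\mathsf x}F\big(\eta,\lambda\mathsf x+\sqrt{1-\lambda^2}\,\Gamma^{1/2}g,\mathsf a\big)\Big]d\lambda
\]
has components in $\calc$. It solves Stein's equation
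\[
F-\overline F=\mathsf x\cdot f-\sum_{k,l}\Gamma_{kl}\,\partial_{\mathsf x_l}f_k .
\]
Apply \eqref{stein} to $f_1$ and $f_2$. The matrix $(\partial_{\mathsf x_l}f_k)$ is symmetric, so the terms in $\hat G$ and $\Gamma$ cancel up to $\tO(n^{-K})$. The remaining terms define $F^*$.
\end{proof}

\subsection{Stochastic expansion with an estimated Hurst index}
Put $\kappa_0=\min_{H\in\I}\kappa$. Consider the preliminary estimator
\[
\tilde H=\frac1{2\log2}\log\frac{\sum_{j<n}(X_{(j+1)/n}-X_{(j-1)/n})^2}{\sum_{j\le n}(X_{j/n}-X_{(j-1)/n})^2}.
\]
By Lemma \ref{lem:sum}, $|\tilde H-H|\le n^{-2\kappa_0/3}$ with high probability.

Let $W(\eta)=\hat V_1(\eta)-\hat V_2(\eta)$. Define $\hat H$ as the zero of $W$ in $\{\eta\in\I':|\eta-\tilde H|\le n^{-\kappa_0/2}\}$ if there is exactly one. Otherwise let $\hat H$ be the midpoint of $\I$. Put $\hat\bbV=\hat V_1(\hat H)$.

By Lemma \ref{lem:first} and \eqref{Abound}, with high probability $\partial_\eta W\ge n^{-\delta}$ on this interval. Also $W(H)=n^{-1/2}(M_1-M_2)$. Hence, with high probability, the zero exists, is unique, and is within $\tO(n^{-1/2})$ of $H$.

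Include $\partial_\eta W$ and $\partial_\eta\hat V_1$ in $A$, and put
\[
\mathbf u^H=\frac{(-1,1)}{\partial_\eta W},\qquad\mathbf u^\bbV=(1,0)+(\partial_\eta\hat V_1)\,\mathbf u^H.
\]
We regard these as functions of $\mathsf a$ in $\calc$, by smoothly truncating $\partial_\eta W$ outside $[n^{-\delta},n^\delta]$ and $\partial_\eta\hat V_1$ outside $[-n^\delta,n^\delta]$. We do so in such a way that $1/|\mathbf u^\gamma|=\tO(1)$ everywhere.

\begin{lemma}\label{lem:plug}
For $\gamma\in\{H,\bbV\}$, and for every $p\in\calc$ that does not depend on $\mathsf x$, there are $F,\tilde F\in\calc$ such that
\[
\sqrt n\,(\hat\gamma-\gamma)\approx\mathbf u^\gamma\cdot M+n^{-1/2}F,\qquad
p(\hat H,A(\hat H))\approx p(H,A)+n^{-1/2}\tilde F .
\]
\end{lemma}
\begin{proof}
Expand the equation $W(\hat H)=0$ at $H$ to order $2K+2$, and solve it by successive substitution. With high probability, and up to $\tO(n^{-K-1})$, the difference $\hat H-H$ equals $-W/\partial_\eta W$ plus $n^{-1}$ times a polynomial in $n^{-1/2}$, $M$, $1/\partial_\eta W$ and the higher derivatives of $W$ at $H$. These derivatives are observable additive functionals. This proves the first relation for $\gamma=H$.

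Insert this expansion in Taylor's formula at $H$ for the functions $\eta\mapsto\hat V_1(\eta)$ and $\eta\mapsto p(\eta,A(\eta))$. The remainders are controlled by \eqref{Abound}. This gives the other two relations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $\gamma$, and put
\[
s=\big((\mathbf u^\gamma)^\top\Gamma\,\mathbf u^\gamma\big)^{1/2},\qquad\mathbf v=\mathbf u^\gamma/s,\qquad
\hat s_n=s(A(\hat H)),\qquad T=\sqrt n\,(\hat\gamma-\gamma)/\hat s_n.
\]
The functions $s$, $1/s$ and $\mathbf v$ belong to $\calc$, and $\mathbf v^\top\Gamma\mathbf v=1$. Lemmas \ref{lem:first} and \ref{lem:plug} give \eqref{length}, with $\vartheta$ as in \eqref{theta}. They also give $T\approx\mathbf v\cdot M+n^{-1/2}F$ for some $F\in\calc$.

Let $\psi(t)=\Phi\big((z_\alpha\sqrt{1+\tau^2}-t)/\tau\big)$. Each derivative of $\psi$ is $\tO(1)$. Integrating out $\zeta$ gives
\[
P[\gamma\ge L_n(\alpha)]=E[\psi(T+Q_n)].
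\]
Let $\psi_0,\psi_1\in\calc$ be the functions $\psi(\mathbf v\cdot\mathsf x)$ and $\psi'(\mathbf v\cdot\mathsf x)$, multiplied by a smooth cutoff equal to one on $\{|\mathsf x|\le L_n\}$. The variable $\mathbf v\cdot\Gamma^{1/2}g$ is standard normal. Hence, up to errors that decay faster than every power of $n$,
\[
\overline{\psi_0}=\alpha,\qquad\overline{\psi_1}=-c_*,\qquad\text{where }c_*=\frac{\Phi'(z_\alpha)}{\sqrt{1+\tau^2}}.
\]

We construct statistics $Q^{(j)}$, $j=1,\dots,2K$, and functions $F_j,F^0_j\in\calc$, such that
\begin{align}
T+Q^{(j)}&\approx\mathbf v\cdot M+n^{-1/2}F^0_j,\label{ind1}\\
E[\psi(T+Q^{(j)})]&=\alpha+n^{-j/2}E[F_j]+\tO(n^{-K}).\label{ind2}
\end{align}
For $j=1$, take $Q^{(1)}=0$. Taylor's formula gives $\psi(T)\approx\psi_0+n^{-1/2}F$ for some $F\in\calc$. Lemma \ref{lem:step}, applied to $\psi_0$, then gives \eqref{ind2}.

Given step $j$, define
\[
p=\overline{F_j}/c_*,\qquad Q^{(j+1)}=Q^{(j)}+n^{-j/2}p(\hat H,A(\hat H)).
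\]
This is a function of the data, because $p$ does not depend on the model and $A$ is observable. Lemma \ref{lem:plug} gives \eqref{ind1} for $j+1$. Together with Taylor's formula, it also gives
\[
\psi(T+Q^{(j+1)})-\psi(T+Q^{(j)})\approx n^{-j/2}p\,\psi_1+n^{-(j+1)/2}F
\]
for some $F\in\calc$. Both sides are bounded by a deterministic $\tO(1)$, so we may take expectations. The term of order $n^{-j/2}$ in the coverage probability is now $E[F_j+p\psi_1]$. By the choice of $p$, the Gaussian average $\overline{F_j+p\psi_1}$ decays faster than every power of $n$. Lemma \ref{lem:step} therefore gives
\[
E[F_j+p\psi_1]=n^{-1/2}E[F^*]+\tO(n^{-K}).
\]
This proves \eqref{ind2} for $j+1$, with $F_{j+1}=F+F^*$.

Take $Q_n=Q^{(2K)}$. Then the coverage error is $\tO(n^{-K})$, and $|Q_n|$ has the deterministic bound $\tO(n^{-1/2})$. Finally choose $\delta$ so small that all requirements above hold and that $c_0\delta<\epsilon$ for each of the finitely many exponents $c_0$. The error is then $O(n^{-K+1})$, and $K$ was arbitrary. \hfill$\Box$

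\subsection{In the case of a known Hurst index}
To prove Theorem \ref{thm:known}, repeat the last subsection with $\hat H=H$, $\hat\gamma=\hat V_1(H)$ and $\mathbf u^\gamma=(1,0)$. Both relations of Lemma \ref{lem:plug} hold with $F=\tilde F=0$. By Lemma \ref{lem:first}, $\hat s_n^2\to\Sigma_{11}\bbG$. \hfill$\Box$

\section{Technical Lemmas}\label{sec:tech}
\subsection{Estimates for the flow}
Let $Y^{s,y}$ be the solution of \eqref{sde} started from $y$ at time $s$.

\begin{lemma}\label{lem:flow}
Let $f$ be a coordinate function, or a smooth function bounded with all its derivatives. Let $D\ge0$, and let $\mu\neq0$ be a multi-index. There is a random variable $\Xi$, with all moments bounded over the bounded class, such that for all $y$ and $0\le s\le t\le t'\le2$:
\begin{itemize}
\item[(i)] $|S^w_{t,t'}|\le\Xi|t'-t|^{|w|(H-\delta)}$ for $|w|\le D$, and
\[
\Big|f(Y^{s,y}_{t'})-\sum_{|w|\le D}(\sigma_wf)(Y^{s,y}_t)S^w_{t,t'}\Big|\le\Xi|t'-t|^{(D+1)(H-\delta)};
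\]
\item[(ii)] $|\partial_y^\mu Y^{s,y}_t|\le\Xi$.
\end{itemize}
\end{lemma}
\begin{proof}
The $(H-\delta)$-H\"older rough path norm of $B$ has all moments \cite[Chapter 15]{FV}. Part (i) is then the Euler estimate \cite[Corollary 10.15]{FV}, applied to the system enlarged by the coordinate $f(Y)$.

For (ii), partition $[0,2]$ greedily into intervals on which the $p$-variation of the rough path equals a fixed constant, except possibly on the last one. Cass, Litterer and Lyons \cite{CLL} show that for $H>1/4$ the number $\mathsf N$ of intervals satisfies $P[\mathsf N>x]\le Ce^{-cx^{2/q}}$ for some $q<2$. The constants depend on $H$ through the median of the $p$-variation norm and the norm of the embedding of the Cameron--Martin space into the paths of finite $q$-variation. Both are locally bounded in $H$.

On each interval of the partition, every derivative of the flow of positive order is bounded by a constant, uniformly in $y$ \cite[Proposition 11.11]{FV}. By the chain rule and induction on $|\mu|$, the derivative $\partial^\mu$ of a composition of at most $\mathsf N+1$ such maps is bounded by $e^{C_\mu(\mathsf N+1)}$. This variable has all moments.
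\end{proof}

\subsection{Weighted sums of local polynomials}
\begin{lemma}\label{lem:sum}
Let $P_j$ be local polynomials of degree $m$, supported in $[s,1]$ and evaluated on $Y^{s,y}$. Let $\bar P_j$ be their means in the reference model. Then
\[
\sup_y\Big|\frac1n\sum_j\big(P_j-\bar P_j\,a(Y^{s,y}_{j/n})^{m/2}\big)\Big|=\tO(n^{-\kappa}).
\]
\end{lemma}
\begin{proof}
Write $Y=Y^{s,y}$ and $g^i_l=n^H(B^i_{l/n}-B^i_{(l-1)/n})$. By Lemma \ref{lem:flow}(i), for $l$ in the support of $P_j$ and uniformly in $y$,
\[
x_l=\sum_{i\geq1}\sigma^1_i(Y_{j/n})g^i_l+\tO(n^{-\kappa}),\qquad\bar a_l=a(Y_{j/n})+\tO(n^{-\kappa}).
\]
So, up to $\tO(n^{-\kappa})$, the variable $P_j$ is a finite sum of terms $f(Y_{j/n})\xi_j$. Here $f$ is a monomial in the $\sigma^1_i$, and $\xi_j$ is an even polynomial in the $g^i_l$. For a fixed point $y'$, the sequence $\sum_i\sigma^1_i(y')g^i_l$ is $a(y')^{1/2}$ times a standard fractional Gaussian noise. Hence replacing each $\xi_j$ by its mean gives $\bar P_j\,a(Y_{j/n})^{m/2}$. We may therefore assume that $\xi_j$ is centred.

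In Wick's formula for $E[\xi_j\xi_{j'}]$, every pairing that contributes links the two factors at least twice. Thus
\[
|E[\xi_j\xi_{j'}]|\le\tO(1)(1+|j-j'|)^{4H-4}.
\]
Since $\kappa\le\frac12\wedge(2-2H)$, a sum of $\ell$ consecutive $\xi_j$ has $L^2$ norm at most $\tO(1)\ell^{1-\kappa}$. By hypercontractivity, the maximum over all intervals of such sums, each divided by its $\ell^{1-\kappa}$, is $\tO(1)$.

Write $f(Y_{j/n})$ as a telescoping sum over the dyadic intervals of indices that contain $j$. At length $\ell$ there are $O(n/\ell)$ intervals. The corresponding increments of $f(Y)$ are at most $C\Xi(\ell/n)^{H-\delta}$, uniformly in $y$. Since $\kappa\le H$,
\[
\sup_y\Big|\sum_jf(Y_{j/n})\xi_j\Big|\le\tO(1)\sum_{\ell=2^i\le2n}\frac n\ell\Big(\frac\ell n\Big)^{H-\delta}\ell^{1-\kappa}=\tO(n^{1-\kappa}).\qedhere
\]
\end{proof}

\end{document}
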